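# A fully connected entanglement-based quantum network based on coherent detection and parity splitting

Claude

*Autonomous unpublished manuscript*

**One photon-pair source and a passive beam splitter can connect many users by quantum key distribution (QKD). Existing networks of this kind need single-photon detectors, because standard protocols for homodyne or heterodyne receivers give no key after the splitter. Here we introduce a classical procedure, parity splitting, that turns one measurement record per user into independent keys for all pairs of users. No node is trusted, and each key is secure against coherent attacks in which the source and all other users collude. For weak pumping and low noise, every link simultaneously reaches the capacity of its receivers. This is 1.44 secret bits per delivered photon pair with heterodyne detection and 2.89 with homodyne detection, uniformly in the loss and in the number of users $N$. It is $N-1$ times the best rate obtainable by dividing the data among the links. The result is theoretical and asymptotic in the block length.**

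QKD provides keys whose secrecy does not rest on computational assumptions [1,2]. In a local network, every pair of users should obtain its own key, the receivers should be simple, and no third party should have to be trusted.

Entanglement distribution is a natural way to meet these needs. Wengerowsky et al. gave each link its own pair of wavelength channels [3]. Liu et al. instead sent both photons of each pair into a $1\times N$ splitter and introduced symmetric dispersive optics QKD [4]. Their 16 subnets support 112 users, but keys between subnets pass through a trusted node. Later networks removed that node for 8 users [5] and 40 users [6], and exact resource laws for such wavelength assignments are now known [7]. All these networks count photons. Those of Refs. [4,6] need two superconducting detectors per user.

Coherent receivers work at room temperature and already serve access networks with a trusted central sender [8]. With an untrusted source between the users [9], however, the standard protocol needs a transmittance of about 0.63 in each arm [10]. A recent fully connected proposal therefore gives every link a dedicated pair of comb lines and is limited to short distances [11]. Two-way processing can give two parties a key from noisy Gaussian states [12], but a splitter network raises a further problem. A photon click belongs to one link, whereas a quadrature sample is weakly correlated with all other users at once. Processing it publicly for one link spends it for the others. Dividing the samples among the links lowers the rate per link from order $1/N^2$ to order $1/N^3$.

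In this paper we show that this division is unnecessary. The users combine their samples two at a time and announce parities. Users with different parities become exactly uncorrelated, while the coupling between users with equal parities doubles. Each group therefore splits into two independent groups, and both continue. After enough rounds, almost every block that serves a link is shared by its two users alone.

For two users, this reduces to the parity-check protocol [13], whose efficiency for weak classical correlations was established by Jost, Maurer and Ribeiro [14]. Our security proof uses the phase-error picture of Gottesman and Lo [15]. It follows Matsuura et al. [16] in using photon-number parity and a bounded test function. Simultaneous private keys were studied for three terminals by Ye and Narayan [17]. The new elements are the splitting of user groups, its security against dishonest participants, and the resulting capacity of the whole network.

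**Results**

**Network model.** We keep the source and splitter of Ref. [4]. A signal mode and its idler form a two-mode squeezed vacuum. Up to phases, their sum and difference are two single-mode squeezed vacua, which we call *modes*. Each has mean photon number $n$. Further wavelength channels simply supply more modes.

Each of the $N\ge2$ users receives a fraction $\tau=\eta/N$ of the light, where $\eta\le1$ is the overall efficiency, together with $\nu$ thermal photons per mode. A mode contains $n/2$ pairs on average, so each link is delivered $\tau^2n$ pairs per mode to leading order. We write

$$\bar n=\tau n+\nu,\qquad \xi=\frac{\bar n}{\tau\sqrt n}=\sqrt n+\frac{\nu}{\tau\sqrt n}.$$

All users have the same receiver. It gives $d=2$ real samples per mode (heterodyne) or $d=1$ (homodyne).

This model determines only the performance of an undisturbed run. For the security of a link $(i,j)$, we trust the two receivers, their users' private randomness, and an authenticated broadcast channel. Eve controls the source, the fibers and the other $N-2$ users, and may supply any joint state of all $M$ modes.

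The link is *$\varepsilon$-secure* if its output is within trace distance $\varepsilon$ of an ideal one. The ideal link either aborts or gives $i$ and $j$ the same uniform key, independent of Eve and of all their other keys. Replacing the keys one at a time shows that all honest links are then jointly secure with error at most $\varepsilon N(N-1)/2$.

The *capacity* $R$ is the supremum of rates, in bits per mode, that all links can reach simultaneously by classical processing of the receiver outputs. Both $\varepsilon$ and the abort probability of an undisturbed run must vanish as $M\to\infty$. Homodyne phases may be chosen freely, independently of the outcomes. Logarithms are to base 2 unless written $\ln$.

**Entanglement distribution.** Put $s=\sqrt{n(n+1)}$. The users' fields have moments $\langle\hat a_k^\dagger\hat a_l\rangle=\tau n+\nu\delta_{kl}$ and $\langle\hat a_k\hat a_l\rangle=\tau s$. Measure the samples in shot-noise units and divide them by $\sqrt{1+2\nu/d}$. The vector $x=(x_1,\dots,x_N)$ of one sample is then Gaussian with covariance

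$$I+\kappa\,\mathbf 1\mathbf 1^{T},\qquad \kappa=\frac{2\tau(n\pm s)}{d+2\nu}.$$

Heterodyne detection gives one independent sample with each sign. Homodyne detection uses the plus sign. The inverse covariance is $I-J\mathbf 1\mathbf 1^T$, where

$$J=\frac{\kappa}{1+N\kappa},\qquad |J|=\frac{2\tau\sqrt n}{d}\,\bigl(1+O(\xi)\bigr).\tag{1}$$

Let $\bar J$ be the largest $|J|$ among the quadratures in use. Then $N\bar J=O(\xi)$.

Write $x_k=a_kb_k$, with magnitude $a_k\ge0$ and sign $b_k=\pm1$. Given the magnitudes, the signs have the law

$$P_{U,\theta}(b)\propto\exp\Bigl(\theta\sum_{k<l\in U}a_ka_l\,b_kb_l\Bigr),\tag{2}$$

with $U$ the set of all users and $\theta=J$.

Now take two independent sign vectors $b,b'$ with the law (2), and reveal the parities $c_k=b_kb_k'$. Then

$$P_{U,\theta}(b)\,P_{U,\theta}(b')\propto\exp\Bigl(\theta\sum_{k<l\in U}a_ka_l(1+c_kc_l)\,b_kb_l\Bigr).\tag{3}$$

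Hence the groups $U_\pm=\{k\in U:c_k=\pm1\}$ are conditionally independent, with laws $P_{U_\pm,2\theta}$.

This identity drives the protocol. In one round, a link keeps about a quarter of its blocks, but each carries about four times as much mutual information. Meanwhile the group size and the link's total number of phase errors are roughly halved. The Supplementary Materials make these statements precise.

**Key generation in the network.** The parameters are a number of rounds $L$, a magnitude bound $A$ and a small $\delta>0$. Define

$$g=2^L,\quad u=g\bar J,\quad \gamma_r=3\cdot2^r\bar JA^2,\quad \Delta=M^{3/4},\quad t=\lceil M^{1/4}\rceil,$$

and require $uA^2\le1/8$.

1. *Vacuum test.* Each user privately selects each mode for testing with probability $\delta$. With the outcomes in shot-noise units, a heterodyne user computes $f=2-4e^{-(x^2+y^2)/2}$. A homodyne user picks a uniformly random phase and computes $f=2-2\sqrt2\,e^{-x^2/2}$. The user aborts if the sum of these values exceeds $\delta M(\bar n+\delta)$. After all modes are received, the test positions are announced and discarded by everyone.

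2. *Magnitudes.* The users announce their magnitudes in cells of width $\delta$, and $a_k$ now denotes the cell center. A sample is dropped if any magnitude exceeds $\delta^{-1/2}$. Each remaining sample becomes a level-0 *block*, whose group $U_0$ contains all users. The *class* of a level-$r$ block consists of its quadrature, its vector $a$, and its history of groups $U_0\supseteq\dots\supseteq U_r$.

3. *Parity splitting.* For $r=0,\dots,L-1$, each user announces $t$ fresh random bits. Together these select a permutation from a public list (Supplement 1), which pairs the blocks within each class. A leftover block is dropped. For every pair, each $k\in U_r$ announces $c_k=b_kb_k'$ and keeps $b_k$. The pair becomes two level-$(r+1)$ blocks with groups $U_+$ and $U_-$. Groups with fewer than two users are dropped.

4. *Link test.* A level-$r$ class is *admissible* for the link $(i,j)$ if $i,j\in U_r$, $a_i,a_j\le A$, and
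$$2^{r'}\bar J\sum_{k\in U_{r'}}a_k^2\le\tfrac12\quad\text{for all }r'\le r.$$
For each admissible class with $r<L$, let $m$ be its number of blocks and $S$ the sum of $c_ic_j$ over its pairs. The link aborts unless $S\le m\gamma_r^2/2-\Delta$.

5. *Extraction.* The link uses the admissible level-$L$ classes with $U_L=\{i,j\}$. It takes a preset number of blocks from each, $F$ in total, and aborts if there are too few. User $i$ sends a syndrome of $\Lambda$ bits and a $t$-bit verification hash. If verification succeeds, both users apply two-universal hashing to the length in Eq. (6). The preset numbers and $\Lambda$ are given in Supplement 3.

**Theorem.** *There are absolute constants $C,\xi_0>0$ such that, for all $N\ge2$, $0<\eta\le1$, $n>0$ and $\nu\ge0$ with $\xi\le\xi_0$,*

$$\Bigl(1-C\xi^{2/3}\ln^2\tfrac1\xi\Bigr)R_0\le R\le(1+C\xi)R_0,\qquad R_0=\frac{2\log e}{d}\,\frac{\eta^2n}{N^2}.\tag{4}$$

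*Parity splitting achieves the lower bound on all links simultaneously. For fixed protocol parameters, its security error is $\exp(-\Omega(M^{1/4}))$.*

Dividing $R_0$ by $\tau^2n$ gives $\log e\approx1.44$ bits per delivered pair for heterodyne detection, and $2\log e\approx2.89$ for homodyne detection. Three comparisons place this result.

* *Coherent receivers.* For $N\ge3$, one-way processing between $i$ and $j$ gives no key, because a third user has the same joint statistics with $i$ as $j$ does. If each user assigns each sample to one link, some link receives at most a fraction $1/(N-1)$ of the samples. By Supplement 4, its rate is then at most $(1+C\xi)R_0/(N-1)$, whatever two-party protocol is used.

* *Photon-counting networks.* Qubit networks such as Refs. [3,5] give at most one bit per pair. Ref. [4] reports 63.7 secret bits per second from 80.9 raw bits per second, at four raw bits per coincidence. At most a quarter of the detected pairs fall in its key basis, so this is at most about 0.8 bit per pair. That figure is measured, while Eq. (4) is an ideal limit.

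* *Arbitrary receivers.* Take $\nu=0$ and divide the users into two halves. The light reaching one half occupies a single mode with at most $n$ photons on average. Its entropy bounds the relative entropy of entanglement, and hence the total key across the cut [18]. Any receivers therefore obey $\lfloor N^2/4\rfloor R\le(n+1)\log(n+1)-n\log n$. For this source, the $1/N^2$ scaling cannot be improved.

**Discussion**

A passive splitter network needs neither photon counting nor a trusted node to reach the $1/N^2$ scaling. In the weak-pump limit, each link extracts as much key as its receivers allow, even though the same samples also serve every other link. The heterodyne version has identical passive receivers, no basis choice and no dispersion modules.

The result has four limitations.

* The number of classes grows exponentially with $N$, and so does the block length that our protocol requires. Whether polynomial block lengths suffice is open.
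* The constants are not optimized. The guaranteed range of $n$ is very small, and we do not claim that it includes the pump level of Ref. [4].
* The users need a phase reference, and the tolerated untrusted noise is proportional to $\eta/N$. The latter is unavoidable, since each arm breaks entanglement when $\nu\ge\tau$. Calibrated Gaussian electronic noise counts as loss instead [19].
* Ideal photon counting with a large time alphabet can extract more bits per pair as $n\to0$. We do not improve on that benchmark. Our optimality claim concerns coherent receivers and the scaling with $N$.

**Supplementary Materials**

**1. Pairing without a trusted party.** A dishonest user who controlled the pairing could steer phase errors into the key. A short public list prevents this, in the spirit of random selection against a dishonest majority [20].

Number the samples from $1$ to $dM$. A new block inherits the index of its first parent, so the blocks of one class have distinct indices. A permutation orders these indices, and consecutive blocks are paired. Write $v'$ for the partner of $v$.

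A *pattern* is a set of $m$ indices with values $z_v=\pm1$ and $e_v\in\{0,1\}$. Let $\bar z$ be the mean of the $z_v$. A permutation is *good* for the pattern if

$$S:=\sum_{\text{pairs}}z_vz_{v'}\ge\frac{m\bar z^2}{2}-\Delta,\qquad T:=\sum_{v\text{ paired}}e_vz_vz_{v'}\le\bar z\sum_ve_vz_v+\Delta.\tag{5}$$

**Lemma 1.** *For large $M$, there is a list of $2^{Nt}$ permutations in which, for every pattern, fewer than $M$ entries are bad.*

*Proof.* Patterns with $m\le1$ are trivial. Otherwise, under a uniform permutation, the partner of a paired index $v$ has mean value $(m\bar z-z_v)/(m-1)$. So the means of $S$ and $T$ are within 5 of $m\bar z^2/2$ and $\bar z\sum_v e_vz_v$, respectively.

A transposition changes at most two pairs, and changes $S$ and $T$ by at most 8. Azuma's inequality, applied while revealing the order one position at a time, bounds the probability of a bad permutation by

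$$\mu=2\exp\bigl[-(\Delta-5)^2/(128dM)\bigr]=\exp(-\Omega(\sqrt M)).$$

Draw the list entries independently. For one pattern, at least $M$ are bad with probability at most $(2^{Nt}\mu)^M=\exp(-\Omega(M^{3/2}))$. There are only $5^{dM}$ patterns, so almost every list works. ∎

The list is fixed in advance and may be known to Eve. The users' strings are concatenated to index it. If the pattern is fixed before user $i$ speaks, a bad entry can be selected only when that user's string matches the corresponding part of a bad index. This has probability at most $M2^{-t}$, whatever the other users do.

**2. Security.** Fix honest users $i,j$. In this section, constants in $O$ and $\Omega$ may depend on every parameter except $M$. The number $Q$ of possible classes is such a constant.

*Virtual qubits.* Each sample is a quadrature of one mode. For heterodyne detection, this mode is an output of a balanced splitter whose other input is vacuum. Decompose $L^2(\mathbb R)=L^2(\mathbb R_+)\otimes\mathbb C^2$. On the qubit, $Z$ is the sign and $X$ is the reflection $x\mapsto-x$, which equals photon-number parity. Both commute with the magnitude.

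The users may therefore postpone their sign measurements. Announcing $c_k$ amounts to a CNOT from the first block to the second, followed by a $Z$ measurement of the target.

An admissible block carries the commuting observables $z=Z_iZ_j$ and $\varphi=X_iX_j$. It has a *phase error* if $\varphi=-1$. Admissible blocks descend only from admissible blocks. We may thus hand Eve every qubit of $i$ and $j$ that leaves the admissible blocks. She can then compute all their other announcements and keys.

Define

$$K_0=2M(\bar n+2\delta),\qquad K_{r+1}=\tfrac12(1+\gamma_r)K_r+Q\Delta.$$

Consider the moment when the level-$r$ classes have been fixed. Let $p_r$ be the probability that the link has not aborted and that a measurement at this moment would find more than $K_r$ phase errors in admissible blocks.

*Level 0.* The mean of the test function $f$ is described by an operator $\hat f$ that is diagonal in the photon number $p$. Its eigenvalues are

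$$2(1-2^{-p})\ \text{ (heterodyne)},\qquad 2\Bigl(1-\tbinom{2p}{p}4^{-p}\Bigr)\ \text{ (homodyne)}.$$

These follow from the radial heterodyne density $e^{-w}w^p/p!$, with $w=(x^2+y^2)/2$, and from the Hermite integral $\int H_p(q)^2e^{-2q^2}dq=2^{p-1/2}\Gamma(p+\frac12)$. In both cases

$$1-|0\rangle\langle0|\le\hat f\le\hat a^\dagger\hat a.$$

The expected number of samples with odd parity in one mode is at most $\langle1-|0\rangle\langle0|\rangle$. This is immediate for homodyne detection. For heterodyne detection, each output is odd with probability $1/2$ when $p\ge1$, and is even when $p=0$.

Suppose user $i$ measures parities on all modes that it does not test. Assign to a tested mode the value $-f/\delta$, and to an untested mode its number of odd samples divided by $1-\delta$. These values are bounded and have nonpositive mean given the past. By Azuma's inequality, their sum exceeds $\delta M$ with probability $e^{-\Omega(M)}$.

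Outside this event, a passed test implies at most $M(\bar n+2\delta)$ odd samples. The same holds for $j$. A phase error requires an odd sample at $i$ or $j$, so $p_0=e^{-\Omega(M)}$.

*From level $r$ to level $r+1$.* The two CNOTs map $(z,\varphi),(z',\varphi')$ to $(z,\varphi\varphi')$ on the control and $(zz',\varphi')$ on the target. The block remains with the link only if $c_ic_j=zz'=1$.

Let $W$ count the phase errors among these surviving controls. Both $W$ and the outcome of the link test are functions of the permutation and of the level-$r$ values $(z,\varphi)$. They also commute with the individual $Z$ measurements on the targets and with Eve's actions. Their joint distribution is therefore unchanged if all $(z,\varphi)$ are measured before the permutation is selected.

This measurement fixes a pattern in each class, with $e_v=1$ marking a phase error. By Lemma 1, Eq. (5) holds for all classes except with probability $QM2^{-t}$. The first inequality in Eq. (5) and a passed link test give $|\bar z|\le\gamma_r$. A class with $w$ phase errors then contributes at most

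$$\sum_{v\text{ paired}}e_v\,\frac{1+z_vz_{v'}}2\le\frac{w+T}2\le\frac{1+\gamma_r}2\,w+\frac\Delta2$$

to $W$. The admissible blocks of the next level are a subset of the survivors, however Eve influences their choice. Hence $p_{r+1}\le p_r+QM2^{-t}$.

Since $\sum_{r<L}\gamma_r\le3uA^2\le3/8$ and $e^{3/8}<3/2$, we obtain

$$p_L=e^{-\Omega(M^{1/4})},\qquad K_L\le\frac{3M(\bar n+2\delta)}{g}+o(M).$$

*Privacy amplification.* Purify the subnormalized state of the $F$ key blocks on the event of no abort, and give the purification to Eve. Projecting onto at most $K_L$ phase errors changes it by at most $\sqrt{p_L}$ in norm. The projected vector is $\psi=\sum_\varphi\psi_\varphi$, a sum over at most

$$\mathcal N=\sum_{k\le K_L}\binom Fk$$

phase-error strings. Thus $|\psi\rangle\langle\psi|\le\mathcal N\sum_\varphi|\psi_\varphi\rangle\langle\psi_\varphi|$.

Each $\psi_\varphi$ is an eigenvector of every block's $X_iX_j$. That operator flips one bit of user $i$ and does not act on Eve. In $\psi_\varphi$, the string of user $i$ is therefore uniform and independent of Eve. Its conditional min-entropy in $\psi$ is at least $F-\log\mathcal N$.

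The syndrome and verification hash remove at most $\Lambda+t$ bits. The leftover hash lemma [21] states that hashing to $2t$ bits below the min-entropy leaves secrecy error at most $2^{-t}$. So the length

$$\ell=\lfloor F-\log\mathcal N-\Lambda-3t\rfloor\tag{6}$$

has secrecy error $O(\sqrt{p_L}+2^{-t})$. Verification accepts unequal strings with probability at most $2^{-t}$. This proves the security claim.

**3. Key rate.** We now consider an undisturbed run, with $M\to\infty$ followed by $\delta\to0$.

*Reduction to Eq. (2).* The pairing within a class is independent of the unrevealed signs, and each pair contributes at most one block to any given child class. By induction along the ancestors of a class, its sign vectors are independent and identically distributed, given its membership. Their law is invariant under $b\mapsto-b$.

Call the limiting number of blocks per mode the *density*. A class of density $\omega$ has $\omega/2$ pairs per mode, and the events $U_+=V$ and $U_-=V$ are equally likely. Its child with group $V$ therefore has density

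$$\omega\,\Pr[U_+=V].\tag{7}$$

At level 0, the sign law in a cell is within a factor $e^{O(\sqrt\delta)}$ of Eq. (2) at the cell center. Each round multiplies two laws, sums over signs and normalizes, which preserves this form of error. For fixed $N$ and $L$, all densities and correlations thus approach those of the exact recursion (3), uniformly over cells. In that recursion, a level-$r$ class has the law $P_{U_r,2^rJ}$. We use these limiting laws below and write $\beta_{kl}=\mathbb E[b_kb_l]$.

**Lemma 2.** *If $|\theta|\sum_{k\in U}a_k^2\le1/2$, then $|\beta_{kl}|\le2|\theta|a_ka_l$ under $P_{U,\theta}$ for $k\ne l$.*

*Proof.* We use Dobrushin's coupling argument [22]. Flipping $b_{k'}$ changes the conditional probability of $b_k=1$ by at most $|\theta|a_ka_{k'}$. Run the single-site resampling chains conditioned on $b_l=+1$ and on $b_l=-1$, coupling each update maximally.

In a stationary coupling, let $q_k$ be the probability of disagreement at $k$, and put $D=\sum_{k\ne l}a_kq_k$. Then

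$$q_k\le|\theta|a_k(a_l+D).$$

Multiplying by $a_k$ and summing gives $D\le(a_l+D)/2$, so $D\le a_l$. Finally, flip symmetry gives $|\beta_{kl}|\le q_k$. ∎

Every admissible class therefore has $|\beta_{ij}|\le\frac23\gamma_r$. It also has positive density, and $\mathbb E[c_ic_j]=\beta_{ij}^2$. For small $\delta$, the law of large numbers shows that all link tests pass with probability tending to one. The vacuum tests also pass, because $\langle\hat f\rangle\le\bar n$.

**Lemma 3.** *Fix a level-0 class of density $\omega$ with $a_i,a_j\le A$. Its admissible level-$L$ descendants have total density at most $2\omega/g^2$. Those with $U_L=\{i,j\}$ have total density at least*

$$\frac{\omega}{g^2}\Bigl(1-8\bar J\sum_ka_k^2-\frac{2N}{g}\Bigr).$$

*Proof.* The parities satisfy $\mathbb E[c_kc_l]=\beta_{kl}^2$, and their odd moments vanish. Hence

$$\Pr[c_i=c_j=1]=\frac{1+\beta_{ij}^2}{4},\qquad \Pr[c_i=c_j=c_k=1]=\frac{1+\beta_{ij}^2+\beta_{ik}^2+\beta_{jk}^2}{8}.$$

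Define a Markov chain by drawing $U_{r+1}$ as $U_+$ conditioned on $c_i=c_j=1$. Stop it at the first inadmissible class. By Eq. (7), the density of an admissible level-$L$ history equals its probability in this chain times $\omega g^{-2}\prod_r(1+\beta_{ij}^2)$. The product lies between 1 and $\prod_{r<L}(1+\gamma_r^2)<2$. This proves the upper bound.

For the lower bound, put $\theta_r=2^r\bar J$. In an admissible class, Lemma 2 and $\theta_ra_k^2\le1/2$ give $\beta_{ik}^2,\beta_{jk}^2\le2\theta_rA^2$. Each other user thus stays in the group with probability at most $\frac12(1+4\theta_rA^2)$. It follows that

$$Y_r=\frac{2^r\sum_{k\in U_r\setminus\{i,j\}}a_k^2}{\prod_{r'<r}(1+4\theta_{r'}A^2)}$$

is a nonnegative supermartingale up to the stopping time. Its denominator is at most $e^{4uA^2}<2$.

Since $\theta_r(a_i^2+a_j^2)\le1/4$, inadmissibility at level $r$ forces $Y_r>1/(8\bar J)$. By the maximal inequality, the chain stops with probability at most $8\bar J\sum_ka_k^2$.

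A given other user remains through all $L$ rounds of an unstopped chain with probability at most $2/g$. A union bound over users completes the proof. ∎

*Extraction.* For a key class of density $\omega$, preset the number of blocks to $\lfloor(1-\delta)M\omega\rfloor$. Let $h$ be the binary entropy. Set $\Lambda$ to $\delta M$ plus the sum of $h((1-\beta_{ij})/2)$ over the selected blocks. The Slepian–Wolf theorem [23] then makes error correction succeed with probability tending to one.

A key block has only two users, so $\beta_{ij}=\tanh(gJa_ia_j)$, with $|gJa_ia_j|\le uA^2$. Using $\tanh^2y\ge y^2(1-y^2)$, its contribution to $F-\Lambda$ is

$$1-h\Bigl(\frac{1-\beta_{ij}}2\Bigr)\ge\frac{\log e}{2}\,\beta_{ij}^2\ge\frac{\log e}{2}\,(1-u^2A^4)\,g^2J^2a_i^2a_j^2.$$

Lemma 3 also gives $F\le F_+:=2dM/g^2$. For $K_L\le F_+$, we have $\log\mathcal N\le K_L\log(eF_+/K_L)$.

Insert these bounds in Eq. (6). As $\delta\to0$, the discarded fraction vanishes and the sums over cells converge to Gaussian expectations. Provided $3\bar ng<2d$, every link achieves

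$$R\ge\sum_{\text{quadratures}}\frac{J^2\log e}{2}(1-u^2A^4)\,\mathcal E\;-\;\frac{3\bar n}{g}\log\frac{2ed}{3\bar ng},\tag{8}$$

where

$$\mathcal E=\mathbb E\Bigl[x_i^2x_j^2\,\mathbf 1_{\{|x_i|,|x_j|\le A\}}\Bigl(1-8\bar J\sum_kx_k^2-\frac{2N}{g}\Bigr)\Bigr].$$

*Choice of parameters.* From here on, all implied constants are absolute. Choose $A^2=8\ln(1/\xi)$, and choose $L$ so that $\xi^{1/3}/2<u\le\xi^{1/3}$. For small $\xi$, this is possible and gives $uA^2\le1/8$.

Each $x_k$ has variance $1+\kappa\le2$. Also $\mathbb E[x_i^2x_j^2]=(1+\kappa)^2+2\kappa^2=1+O(\xi)$ and $\mathbb E[x_i^2x_j^2x_k^2]=O(1)$. By Cauchy–Schwarz, truncation at $A$ costs $O(e^{-A^2/8})=O(\xi)$. Finally, $N\bar J=O(\xi)$ and $N/g=N\bar J/u=O(\xi^{2/3})$. Hence

$$\mathcal E\ge1-O(\xi^{2/3}),\qquad u^2A^4=O\bigl(\xi^{2/3}\ln^2(1/\xi)\bigr).$$

By Eq. (1), the sum of $J^2(\log e)/2$ over quadratures is $R_0(1+O(\xi))$. Since $\bar n=\xi\tau\sqrt n$, we have

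$$\bar ng=\Theta(\xi^{4/3}),\qquad \bar n/g=O(\xi^{2/3}R_0).$$

The condition $3\bar ng<2d$ therefore holds, and the last term of Eq. (8) is $O(\xi^{2/3}\ln(1/\xi))R_0$. This proves the lower bound in Eq. (4).

**4. Upper bound.** Let the other users follow any given protocol honestly, but pass all their samples and randomness to Eve. Their messages then tell her nothing new. The secret-key rate of an independent sequence of observations is at most the conditional mutual information $I(X_i;X_j\mid X_{\rm rest})$, for arbitrary public discussion [24]. The bound remains valid if all measurement phases are made public.

For arbitrary homodyne phases $\phi_k$, the rescaled covariance is $I+G$, with

$$G_{kl}=\frac{2\tau\,[\,n\cos(\phi_k-\phi_l)+s\cos(\phi_k+\phi_l)\,]}{1+2\nu}.$$

For heterodyne detection, $G=\kappa\mathbf 1\mathbf 1^T$ in each of two independent quadratures. In both cases,

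$$|G_{kl}|\le\bar\kappa:=\frac{2\tau(n+s)}{d+2\nu},\qquad N\bar\kappa=O(\xi).$$

The Neumann series bounds every entry of $(I+G)^{-1}-I$ by $\bar\kappa/(1-N\bar\kappa)$. The partial correlation $\rho$ of $x_i$ and $x_j$, given all other samples, therefore satisfies $|\rho|\le\bar\kappa(1+O(\xi))$.

Each sample contributes $-\frac12\log(1-\rho^2)$ to the conditional mutual information. Summing over the $d$ samples of a mode gives

$$R\le\frac{d\,\bar\kappa^2\log e}{2}\,(1+O(\xi))\le(1+O(\xi))R_0.$$

This completes the proof of the theorem. ∎
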